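\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\KG}{Ku\v{c}era--G\'{a}cs }

\title{Lower bounds on arbitrary redundancy functions\\ in computations from random oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Call $g$ a \emph{general bound} if every real can be computed from some \ml random oracle so that
its first $n$ bits need at most $n+g(n)$ oracle bits. Barmpalias, Lewis-Pye and Teutsch proved that
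a computable nondecreasing general bound satisfies $\sum_n2^{-g(n)}<\infty$. We remove both
hypotheses and strengthen the conclusion to a pointwise inequality: every general bound satisfies
$g(n)\geq K^{\emptyset'}(n)-O(1)$, where $K$ is prefix-free complexity. The halting problem cannot
be omitted from this inequality. When $g$ is not a general bound, the reals witnessing this form a
comeager class. We also obtain a lower bound on the convergent side of the threshold: some real is
not computable from any random oracle with use $n+K(n)+O(1)$. It follows that there is no least
general bound, even up to an additive constant. Finally, if $g$ is nondecreasing and the series
diverges, every oracle which computes a sufficiently generic real with use $n+g(n)$ has effective
Hausdorff dimension~$0$.
\end{abstract}

\section{Introduction}
By a theorem of Ku\v{c}era \cite{Kucera} and G\'{a}cs \cite{Gacs86}, any real can be recovered from
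a suitable \ml random oracle. The efficiency of the recovery is measured by the number of extra
oracle bits that it consumes. Given $g:\Nat\to\Nat$, we say that $Y$ computes $X$ with
\emph{redundancy} $g$ if some machine with oracle $Y$ writes $X$ bit by bit and, for each $n$,
writes $X\restr_n$ before making any query beyond the first $n+g(n)$ bits of $Y$. Let $\RR(g)$ be
the class of reals which some \ml random oracle computes with redundancy $g$. We call $g$ a
\emph{general bound} if $\RR(g)$ contains every real. Adding a constant to $g$ does not change
$\RR(g)$, since an initial segment of the oracle can be deleted and stored in the program.

G\'{a}cs obtained a general bound of order $\sqrt n\log n$, and Downey and Hirschfeldt
\cite[Theorem 9.13.2]{DH} showed that constants are not general bounds. Barmpalias, Lewis-Pye and
Teutsch \cite[Theorem 1.1]{BLT} proved that
\begin{equation}\label{eq:blt}
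\parbox{12.5cm}{\em if $g$ is computable and nondecreasing and $\sum_n2^{-g(n)}=\infty$, then
$\RR(g)$ contains no weakly 2-generic real.}
\end{equation}
Barmpalias and Lewis-Pye \cite{BL18} then showed that a computable nondecreasing $g$ with a
convergent series is a general bound. These two results settle the matter for computable
nondecreasing functions. They leave open whether some other function could do better, and they do
not apply to the prefix-free complexity $K(n)$, which lies below every computable function with a
convergent series, up to a constant.

\subsection{The results, in context}
Our main theorem makes no assumption about $g$. A real is \emph{weakly 1-generic relative to $A$}
if it has a prefix in every dense $A$-c.e.\ set of strings. For $A=\emptyset'$ this is weak
2-genericity.

\begin{thm}\label{thm:main}
Let $g:\Nat\to\Nat$ be any function.
\begin{enumerate}[\hspace{0.5cm}(a)]
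\item If $g$ is a general bound, then $g(n)\geq K^{\emptyset'}(n)-O(1)$. In particular,
$\sum_n2^{-g(n)}<\infty$.
\item If $g$ is not a general bound, then $\RR(g)$ is meager. It omits every real which is weakly
1-generic relative to $g\oplus\emptyset'$, and it omits some real computable from $g\oplus\emptyset'$.
\end{enumerate}
\end{thm}

Thus \eqref{eq:blt} holds, with the same reals as witnesses, for every $\Delta^0_2$ function $g$
with a divergent series, monotone or not. The pointwise inequality also excludes nondecreasing
functions whose series converges. Since $K^{\emptyset'}(n)-\log n$ is unbounded above, we can choose
$n_1<n_2<\cdots$ with $K^{\emptyset'}(n_i)\geq\log n_i+2i$. Let $g(n)=\lceil\log n_i\rceil+i$ for
the least $i$ with $n\leq n_i$. Then $\sum_n2^{-g(n)}<\infty$, but $g$ is not a general bound.

Convergence is not sufficient for $K$ either, although $K$ is computably approximable from above.
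This requires a different argument.

\begin{thm}[Beyond the convergence threshold]\label{thm:K}
There is a computable nondecreasing unbounded function $f$ such that $K+f$ is not a general bound.
In particular, no weakly 2-generic real is computable from a \ml random oracle with use $n+K(n)+O(1)$.
\end{thm}

One might hope for a single function $G$ such that the general bounds are exactly the functions
$g\geq G-O(1)$. Theorem \ref{thm:K} allows us to rule this out.

\begin{coro}[No optimal redundancy]\label{cor:least}
For every general bound $g$ there is a general bound $h$ with $\sup_n\,(g(n)-h(n))=\infty$.
\end{coro}

If monotonicity is retained, the oracles excluded by \eqref{eq:blt} can be enlarged from the random
reals to all reals of positive effective Hausdorff dimension.

\begin{thm}[Dimension of the oracle]\label{thm:dim}
Let $g$ be nondecreasing with $\sum_n2^{-g(n)}=\infty$, and let $X$ be weakly 1-generic relative to
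$g\oplus\emptyset'$. Every $Y$ which computes $X$ with redundancy $g$ satisfies
$\liminf_nK(Y\restr_n)/n=0$.
\end{thm}

Our last result shows that two features of Theorem \ref{thm:main} are necessary: the oracle
$\emptyset'$ in clause (a), and the dependence of the witnesses on $g$ in clause (b).

\begin{prop}\label{prop:sharp}\leavevmode
\begin{enumerate}[\hspace{0.5cm}(a)]
\item There is a general bound $g$ with $\inf_n\,(g(n)-K(n))=-\infty$.
\item Every real belongs to $\RR(g)$ for some nondecreasing $g$ with $\sum_n2^{-g(n)}=\infty$.
\end{enumerate}
\end{prop}

\subsection{Related work and the origin of the methods}
The proof of \eqref{eq:blt} counts the oracles which compute a given string, obtains a supermartingale
whose values are multiples of $2^{-g(n)}$, and follows a path on which it does not increase. We use
this path in Lemma \ref{lem:descent}. For an arbitrary $g$ the supermartingale is not effective, and
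it only yields a test relative to $g$. To obtain an unrelativized test we write the missing
information into the real that is being coded, using block coding in the style of G\'{a}cs
\cite{Gacs86} and Merkle and Mihailovi\'{c} \cite{MM}. The pointwise inequality comes from a different
supermartingale, which discounts the oracles whose output is still short.

Upper bounds which depend on the real being coded were given by Doty \cite{Doty} and by Barmpalias
and Lewis-Pye \cite{BL19}; see also Shen \cite{Shen}. The use $K(X\restr_n)+\log n$ achieved in
\cite{BL19} shows that $K(n)+\lceil\log(n+1)\rceil$ is a general bound, so the function $f$ of
Theorem \ref{thm:K} cannot be as large as $\log n$. Proposition \ref{prop:sharp}(a) adapts Levin's
proof of the \KG theorem, as presented by Barmpalias and Shen \cite{BS}.

Barmpalias and Liu \cite{BLiu} recently extended the constant lower bound in another direction, by
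constructing a real which is not $rK$-reducible to any random real. Their proof discards unused
codes in an interval of lengths found by the pigeonhole principle, and a similar step occurs in our
proof of Theorem \ref{thm:K}. The recursive amplification in that proof is in the spirit of
G\'{a}cs' separation of monotone and a priori complexity \cite{Gacs83}.

\section{Betting strategies from Turing functionals}
The goal of this section is Lemma \ref{lem:kraft}, from which Theorem \ref{thm:main} will follow
quickly. For standard facts on algorithmic randomness we refer to \cite{DH}.

\subsection{Algorithmic randomness and oracle use}
We write $\lambda$ for the empty string, $[\sigma]$ for the cylinder of reals extending $\sigma$,
and $\mu$ for the uniform measure. Logarithms are to base 2. A supermartingale is a nonnegative
function $d$ on strings with $d(\nu0)+d(\nu1)\leq2d(\nu)$.

A functional $\Phi$ with oracle $Y$ writes a finite or infinite sequence $\Phi^Y$. Its output after
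$s$ steps is $\Phi^Y_s$. We assume that $\Phi_0^Y=\lambda$ and that the first $s$ steps query only
$Y\restr_s$. If $|\Phi^Y|\geq n$, the \emph{use} $\varphi^Y(n)$ is the length of the shortest prefix
of $Y$ containing all the bits queried before the $n$th output bit is written. It is nondecreasing
in $n$, and
\begin{equation}\label{eq:cyl}
\parbox{12.5cm}{all oracles in $[Y\restr_{\varphi^Y(n)}]$ give the same computation, up to and
including the step at which the $n$th bit is written.}
\end{equation}
The \ml random reals are the members of the $\Pi^0_1$ classes
\[
P_c=\{Y : K(Y\restr_m)\geq m-c\text{ for all }m\},\qquad c\in\Nat.
\]

\begin{lem}\label{lem:kc}
Suppose that, uniformly in $e$, we enumerate an open set $G_e$ of measure $O(2^{-e})$ and a set $E_e$
of pairs $(n,j)$ with $\sum_{(n,j)\in E_e}2^{-j}=O(2^{-e})$. Given $c$, for all sufficiently large $e$
we have $G_e\cap P_c=\emptyset$, and $K(n)\leq j-e/3$ for all $(n,j)\in E_e$.
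\end{lem}
\begin{proof}
Represent the $G_e$ by uniformly c.e.\ prefix-free sets. For each string $\sigma$ in the $e$th set
request a description of length $|\sigma|-\lfloor e/2\rfloor$, and for each $(n,j)\in E_e$ request a
description of $n$ of length $j-\lfloor e/2\rfloor$. The total weight is finite, so the
Kraft--Chaitin theorem grants all requests up to one additive constant.
\end{proof}

We need the following coding theorem only for Corollary \ref{cor:least} and Proposition
\ref{prop:sharp}(b).

\begin{thm}[Barmpalias and Lewis-Pye \cite{BL19}; see also {\cite[Theorem 2]{Shen}}]\label{thm:bl}
Let $I$ be a partial computable function from strings to $\Nat$ with
$\sum_{\sigma\in\dom I}2^{-I(\sigma)}<\infty$. If $I$ is defined on every prefix of $X$, there are a
functional $\Phi$ and a \ml random $Y$ such that $\Phi^Y=X$ and $\varphi^Y(n)\leq I(X\restr_n)$ for all $n$.
\end{thm}

\subsection{Granular and discounted supermartingales}
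The path in the next lemma is the one used in \cite{BLT}. What we add is that it stays close to the
sequence which breaks the ties.

\begin{lem}[Granular supermartingales]\label{lem:descent}
Let $d$ be a supermartingale on the extensions of $\nu$ of length at most $b\leq\infty$, and let $Z$
be a sequence of length $b$. Let $L$ be a set of integers in $(|\nu|,b]$, and suppose that for each
$n\in L$ the values of $d$ at length $n$ are multiples of some $w(n)>0$. Then $\nu$ has an extension
$X$ of length $b$ along which $d$ is nonincreasing, and such that
\[
\sum\big\{w(n) : n\in L,\ X(n-1)\neq Z(n-1)\big\}\leq2d(\nu).
\]
\end{lem}
\begin{proof}
Always pass to the child with the smaller value, following $Z$ if the values are equal. If $n\in L$
and $X(n-1)\neq Z(n-1)$, the two values at length $n$ differed by at least $w(n)$. Hence $d$ decreased
by at least $w(n)/2$ at this step.
\end{proof}

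Given a functional $\Phi$ and a string $\nu$ of length $n$, let $A_s(\nu)=\{Y:\nu\subseteq\Phi^Y_s\}$
and define the computable rationals
\[
M_s(\nu)=2^n\int_{A_s(\nu)}\big(2-2^{\,n-|\Phi^Y_s|}\big)\,d\mu(Y),
\qquad
\overline M_s(\nu)=\frac{M_s(\nu0)+M_s(\nu1)}2.
\]

\begin{lem}[Discounted supermartingales]\label{lem:disc}
The functions $M_s$ are supermartingales which increase to a supermartingale $M$ with
$M(\lambda)\leq2$. Moreover, the following hold for each $\nu$ of length $n$ and each $s$.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item If some $Y\notin A_s(\nu)$ has $\nu\subseteq\Phi^Y$ and $\varphi^Y(n)\leq j$, then
$M(\nu)\geq M_s(\nu)+2^{n-j}$.
\item We can compute a string $\tau\supseteq\nu$ of length $2n$ such that the clopen set
$B=\{Y\in A_s(\nu):\Phi^Y_s\text{ is comparable with }\tau\}$ satisfies
\[
2^n\mu(B)\leq M_s(\nu)-\overline M_s(\nu)+2^{-n}M_s(\nu).
\]
\end{enumerate}
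\end{lem}
\begin{proof}
The integrand lies in $[1,2]$, and both it and the domain of integration increase with $s$. The
function $2-2^{n+1-|\Phi_s^Y|}$ vanishes where $\Phi^Y_s=\nu$, so $\overline M_s(\nu)$ is $2^n$ times
its integral over the whole of $A_s(\nu)$. Therefore
\begin{equation}\label{eq:waste}
M_s(\nu)-\overline M_s(\nu)=2^n\int_{A_s(\nu)}2^{\,n-|\Phi^Y_s|}\,d\mu(Y)\geq0.
\end{equation}
This gives the first assertion. In (a), by \eqref{eq:cyl}, a cylinder of measure at least $2^{-j}$
enters the domain of integration after stage $s$. For (b), choose $\tau$ uniformly at random. A given
$Y\in A_s(\nu)$ belongs to $B$ with probability at most $2^{n-|\Phi_s^Y|}+2^{-n}$. By
\eqref{eq:waste} and $2^n\mu(A_s(\nu))\leq M_s(\nu)$, the inequality holds on average, and a suitable
$\tau$ can be found by search.
\end{proof}

\subsection{A Kraft inequality for the oracle use}
In the next lemma each length $n$ is optimized separately: an oracle which is economical at length
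$n$ may be wasteful at other lengths. This is what will make our lower bound pointwise.

\begin{lem}\label{lem:kraft}
Fix a functional $\Phi$ and $c\in\Nat$. Let $u(n)$ be the least $j\geq n$ such that
\begin{equation}\label{eq:support}
\text{for every $\tau$ of length $2n$ there is $Y\in P_c$ with $\tau\subseteq\Phi^Y$ and }
\varphi^Y(n)\leq j,
\end{equation}
and let $u(n)=\infty$ if there is no such $j$. Then $\sum_n2^{n-u(n)}<\infty$.
\end{lem}
\begin{proof}
Note that $u$ is nondecreasing, since a witness for $n+1$ and $\tau00$ is a witness for $n$ and $\tau$.
Suppose that the series diverges. For $q\in\{0,\dots,9\}$ and $k\geq1$ let
\[
a_k=5k(k-1)+qk\qquad\text{and}\qquad I_k=[a_k,a_k+k).
\]
As $q$ and $k$ vary, these intervals partition $\Nat$. Fix $q$ such that the series diverges on
$\bigcup_kI_k$. We call $I_k$ \emph{block $k$}, and note that $a_{k+1}-a_k\geq10k$.

A \emph{$k$-pattern} is a nondecreasing integer function $p$, defined on a possibly empty initial
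segment of $I_k$, with $n\leq p(n)<a_k+2k$. It is determined by the set
$\{p(n)+n-2a_k:n\in\dom p\}\subseteq[0,3k)$, so there are at most $2^{3k}$ of them. The \emph{true}
$k$-pattern $p_k$ is the restriction of $u$ to those $n\in I_k$ with $u(n)<a_k+2k$. The remaining
$n\in I_k$ contribute at most $2^{-k}$ to the series. Hence
\begin{equation}\label{eq:div}
\sum_k\ \sum_{n\in\dom p_k}2^{n-p_k(n)}=\infty.
\end{equation}
Given $e\geq1$, let $\varepsilon=2^{-e}$ and $k_0=e+3$. We enumerate an open set $G_e$, uniformly in
$e$ and without knowing the true patterns.

{\bf Intuition for the construction.}
The gap before each block is used to guess its pattern. We look for a path along which every guess is
true and $M$ stays below a threshold, which falls by $\varepsilon2^{n-p_k(n)}$ at length $n$. If such a
path cannot be continued past $\nu$, then at some stage $M_s(\nu)-\overline M_s(\nu)$ is small. At a
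small cost we can then put into $G_e$ all the oracles for $\nu$ which might still compute a certain
extension of $\nu$. This forces $\Phi$ to supply a new and comparatively large cylinder for $\nu$,
which pushes $M(\nu)$ over its threshold.

{\bf Construction of $G_e$.}
Some strings $\nu$ will receive a rational \emph{threshold} $t(\nu)$, and those whose length is in a
block will also be labeled with a pattern for that block. Thresholds and labels never change.
Initially only $\lambda$ has a threshold, $t(\lambda)=2$, and $\lambda$ is a \emph{base for block $k_0$}.
Stage $s$ consists of three steps.

\emph{Step 1: labels.} Consider in turn each base $\sigma$ present at the start of the stage, say for
block $k$, and each $k$-pattern $p$. Suppose that every extension $\nu$ of $\sigma$ of length $a_k$
labeled $p$ so far has $M_s(\nu)>t(\nu)$, and that some extension of this length is unlabeled. Take the
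least unlabeled one, $\nu$, and set $t(\nu)=t(\sigma)+2^{-k}$. Give the label $p$ to every
$\eta\supseteq\nu$ with $|\eta|\in I_k$, and for these $\eta$ define recursively
\[
t(\eta0)=t(\eta1)=t(\eta)-\varepsilon w(\eta),
\qquad\text{where}\quad
w(\eta)=\begin{cases}2^{|\eta|-p(|\eta|)}&\text{if }|\eta|\in\dom p,\\0&\text{otherwise.}\end{cases}
\]
The extensions of $\nu$ of length $a_k+k$ become bases for block $k+1$.

\emph{Step 2: answers.} Suppose that a string $\nu$ of length $n$ with label $p$ has an open challenge,
issued at stage $s'<s$. If there is $Y\in A_s(\nu)\setminus A_{s'}(\nu)$ with $\varphi^Y(n)\leq p(n)$,
choose one, call $[Y\restr_{\varphi^Y(n)}]$ the \emph{answer} to the challenge, and close the challenge.

\emph{Step 3: challenges.} A string $\nu$ with label $p$ and length $n\in\dom p$ is \emph{eligible} if
\begin{enumerate}[\hspace{0.5cm}(i)]
\item no prefix of $\nu$, including $\nu$ itself, has been challenged;
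\item $M_s(\nu)\leq t(\nu)$ and $\overline M_s(\nu)>t(\nu)-\varepsilon w(\nu)$;
\item no string with the same block and label has an open challenge.
\end{enumerate}
If there is an eligible string, \emph{challenge} the least one, in the ordering by length and then
lexicographically. This means that we enumerate the set $B$ of Lemma \ref{lem:disc}(b) into $G_e$ and
declare the challenge open. Its \emph{size} is $2^{-p(n)}$.

{\bf Verification.}
All thresholds are at most $3$. A string $\nu$ of length $n$ which is challenged in block $k\geq k_0$
has $w(\nu)\geq2^{-2k}$ and $n\geq10k$, so $2^{-n}M_s(\nu)\leq\varepsilon w(\nu)$. By (ii) and Lemma
\ref{lem:disc}(b), the measure enumerated for this challenge is at most $2\varepsilon$ times its size.
We show that the sizes add up to at most $3$.

A challenge in block $k$ has size between $2^{-a_k-2k}$ and $2^{-a_k}$. Any family of challenges in
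blocks after $k$, with at most one for each block and pattern, has total size at most
\begin{equation}\label{eq:open}
\sum_{i\geq1}2^{3(k+i)}\,2^{-a_k-10ki}\leq2^{4-7k-a_k}\leq2^{-a_k-2k}.
\end{equation}
By (iii), this applies with $k=1$ to the challenges which are never answered. Their total size is
therefore at most $1$.

Now suppose that distinct strings $\nu,\nu'$ with $|\nu|\leq|\nu'|$ are challenged, and that their
answers $C,C'$ have a common member $Y$. Both strings are prefixes of $\Phi^Y$, so $\nu\subset\nu'$,
and $C'\subseteq C$ by \eqref{eq:cyl}. By (i), $\nu'$ was challenged first. At the stage $s$ when $\nu$
was challenged we had $Y\notin A_s(\nu)$, hence $Y\notin A_s(\nu')$, so the challenge of $\nu'$ was
still open. Comparable strings in one block have the same label. Thus (iii) shows that $\nu'$ lies in a
later block than $\nu$.

Call an answered challenge \emph{primary} if its answer does not meet the answer for any shorter string.
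The answers to primary challenges are pairwise disjoint, and each has measure at least the size of its
challenge. So the primary challenges have total size at most $1$. By induction on length, every other
answer is contained in the answer to a primary challenge of a shorter string. The challenges attached in
this way to one primary challenge lie in later blocks, and were all open when it was issued. By (iii)
and \eqref{eq:open}, their total size is at most its size. Thus the sum of all sizes is at most $3$, and
$\mu(G_e)\leq6\varepsilon$.

By Lemma \ref{lem:kc} we may fix $e$ with $G_e\cap P_c=\emptyset$. Call $\nu$ \emph{good} if it receives
a threshold and $M(\nu)\leq t(\nu)$. We establish three facts.

\emph{(1) A good string with a true label is never challenged.}
Suppose that $\nu$ has length $n$ and a true label, and is challenged at stage $s$ using $\tau$ and $B$.
By \eqref{eq:support} there is $Y\in P_c$ with $\tau\subseteq\Phi^Y$ and $\varphi^Y(n)\leq u(n)$. Since
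$Y\notin B$ and $\Phi^Y_s$ is comparable with $\tau$, we have $Y\notin A_s(\nu)$. Lemma
\ref{lem:disc}(a) and (ii) give $M(\nu)\geq\overline M_s(\nu)+w(\nu)>t(\nu)$.

\emph{(2) A good base $\sigma$ for block $k$ has a good extension of length $a_k$ with label $p_k$.}
Call an extension $\nu$ of this length \emph{light} if $M(\nu)\leq t(\sigma)+2^{-k}$. The average of $M$
over the extensions is at most $t(\sigma)$, so by Markov's inequality a proportion at least $2^{-k}/3$
of them are light. Since $a_k-|\sigma|\geq9(k-1)$, there are more than $2^{8k-11}\geq2^{3k}$ light
extensions. Once a pattern labels a light extension, Step 1 never uses it again for $\sigma$. If $p_k$
never labeled a light extension, it would be used repeatedly until no unlabeled extension remained. All
the light extensions would then have distinct labels, and there are too few patterns for this.

\emph{(3) If $\nu$ is labeled, and all labeled prefixes of $\nu$, including $\nu$, are good and have true
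labels, then $\nu0$ or $\nu1$ is good.}
If $w(\nu)=0$ this follows from the supermartingale inequality. Otherwise, suppose that neither child is
good. Then (ii) holds at all large stages, and (i) always holds by (1). Only finitely many challenges have
the block and label of $\nu$, and the proof of (1) shows that each of them is answered. So (iii) also
holds at all large stages. Each of the finitely many strings preceding $\nu$ is challenged at most once.
Hence $\nu$ is eventually challenged, contrary to (1).

Starting from the good base $\lambda$, facts (2) and (3) produce an infinite path on which all labels are
true and all strings with a threshold are good. These thresholds are nonnegative, because $M$ is. But
the threshold at length $a_k+k$ is
\[
2+\sum_{i=k_0}^k\Big(2^{-i}-\varepsilon\sum_{n\in\dom p_i}2^{n-p_i(n)}\Big),
\]
which tends to $-\infty$ by \eqref{eq:div}. This is a contradiction.
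\end{proof}

\section{Lower bounds on the redundancy and their sharpness}

\subsection{Proof of Theorem \ref{thm:main}}
We first reduce to the case of a single functional and a single class $P_c$.

\begin{lem}[Uniformity]\label{lem:unif}
For every $g$, either $\RR(g)$ has all the properties listed in Theorem \ref{thm:main}(b), or else $g$
is a general bound and there are $\Phi$ and $c$ such that
\begin{equation}\label{eq:unif}
\forall X\ \exists Y\in P_c\ \big(\Phi^Y=X\ \wedge\ \forall n\ \varphi^Y(n)\leq n+g(n)+c\big).
\end{equation}
\end{lem}
\begin{proof}
For a functional $\Phi$ let
\begin{equation}\label{eq:U}
U_\Phi(\nu)=\{Y:\nu\subseteq\Phi^Y\text{ and }\varphi^Y(n)\leq n+g(n)\text{ for all }n\leq|\nu|\}.
\end{equation}
This is a union of cylinders given by strings of length $|\nu|+g(|\nu|)$. The trees
$T_{\Phi,c}=\{\nu:U_\Phi(\nu)\cap P_c\neq\emptyset\}$ are therefore uniformly computable from
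$g\oplus\emptyset'$. By compactness, $\RR(g)$ consists of the paths through these trees.

Suppose that the complement of each tree is dense. Then $\RR(g)$ is meager and contains no real which
is weakly 1-generic relative to $g\oplus\emptyset'$. Also, $g\oplus\emptyset'$ computes a real which
leaves the trees one after another.

Otherwise some $T_{\Phi,c}$ contains all extensions of some string $\sigma$, of length $\ell$ say. Given
a real $X=\rho Z$ with $|\rho|=\ell$, take $Y\in P_c$ which computes $\sigma Z$ through $\Phi$ with
redundancy $g$. Changing the first $\ell$ output bits shows that $X\in\RR(g)$. For \eqref{eq:unif}, use
the functional which copies $\ell$ oracle bits and then runs $\Phi$ on the rest of the oracle, discarding
the first $\ell$ bits that $\Phi$ writes. It computes $X$ from $\rho Y$ with redundancy $g+\ell$, and
$\rho Y\in P_{c'}$ for some $c'\geq\ell$ which depends only on $c$ and $\ell$.
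\end{proof}

Clause (b) of Theorem \ref{thm:main} follows. For clause (a), let $g$ be a general bound, take $\Phi,c$
as in \eqref{eq:unif}, and let $u$ be the function of Lemma \ref{lem:kraft}. Then $u(n)\leq n+g(n)+c$.
Condition \eqref{eq:support} is c.e.\ in $\emptyset'$: for each of finitely many $\tau$, it asks for a
finite computation from a string whose cylinder meets $P_c$. So $n\mapsto2^{n-u(n)}$ is left-c.e.\
relative to $\emptyset'$, and it is summable by Lemma \ref{lem:kraft}. The coding theorem relative to
$\emptyset'$ gives
\[
K^{\emptyset'}(n)\leq u(n)-n+O(1)\leq g(n)+O(1).
\]

\subsection{Proof of Theorem \ref{thm:K}}
Fix a functional $\Phi$. For each $e\geq1$ we enumerate an open set $G_e$, and we give \emph{weights}
$w(n)$, which are powers of two, to finitely many lengths $n$. A weight is a request for a description
of $n$ of length $-\log w(n)$. An oracle $Y$ with $|\Phi^Y|\geq n$ is \emph{valid at $n$} if $n$ has no
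weight at present or $\varphi^Y(n)\leq n-\log w(n)$.

{\bf Intuition for the construction.}
We force $\Phi$ to send oracles past some length $m$ in many small portions, and hence in small
cylinders. We then give $m$ a weight which is small compared with the total, but large enough to make
these cylinders invalid. The weights already placed above $m$ must now be served again with other
oracles. Iterating this makes $\Phi$ spend an arbitrarily large multiple of what we spend.

\subsubsection{Parameters and frozen oracles}
Let $\varepsilon=2^{-e}$, and define the following powers of two:
\[
R=\frac{32}\varepsilon,\qquad T=R^3,\qquad Q=\frac{T^{R+1}}\varepsilon,\qquad
x_r=\varepsilon T^{r-R}\ \ (0\leq r\leq R),\qquad v=\frac{\varepsilon x_0}{8T^R}.
\]
Let $\ell_0=x_0/v$. For $r\geq1$ let $z_{r,T}=1$, let $z_{r,i-1}=Qz_{r,i}+\ell_{r-1}$ for $i=T,\dots,1$,
and let $\ell_r=z_{r,0}$. Only lengths below $b_e=1+\ell_R$ will receive weights. The numbers $b_e$ are
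computable, tend to infinity, and do not depend on $\Phi$. The function of Theorem \ref{thm:K} is
\[
f(n)=\big\lfloor\tfrac14\min\{e\geq1:n<b_e\}\big\rfloor.
\]

To \emph{clear} an interval $H$ of lengths at stage $s$, we enumerate $\{Y:|\Phi^Y_s|\in H\}$ into $G_e$
and \emph{freeze} these oracles, which means that we stop their computations forever. Within the
construction for $e$, the symbol $\Phi$ denotes the functional modified in this way. Oracles outside
$G_e$ are unaffected. Property \eqref{eq:cyl} is preserved, because freezing at stage $s$ depends only
on the output at stage $s$. We say that $H$ \emph{is clear} at stage $s$ if every $Y$ with
$|\Phi_s^Y|\in H$ has been frozen. For $s\leq s'$ let
\[
\Delta(\nu;s,s')=2^{|\nu|}\,\mu\big(A_{s'}(\nu)\setminus A_s(\nu)\big).
\]
Suppose that $H$ is clear at stage $s$ and that $n\leq n'$ belong to $H$. An oracle whose output first
reaches length $n'$ after stage $s$ must have had output shorter than $\min H$ at stage $s$. Averaging
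over extensions, we obtain
\begin{equation}\label{eq:down}
\min_{|\nu|=n}\Delta(\nu;s,s')\geq\min_{|\nu|=n'}\Delta(\nu;s,s').
\end{equation}

\subsubsection{Construction}
We define a procedure of \emph{rank} $r$ for each $r\leq R$. It is called at some stage $s_0$ on an
interval $J=[a,b)$ of length $\ell_r$ which is clear at that stage and has no weights, and it places
weights only in $J$. The construction is a single call of rank $R$ on $[1,b_e)$ at stage $0$.

The procedure of rank $0$ gives weight $v$ to each member of $J$ and returns at once.

The procedure of rank $r\geq1$ sets $H_0=J$ and performs rounds $i=1,\dots,T$. Round $i$ starts at
stage $s_{i-1}$ with a clear interval $H_{i-1}$ of length $z_{r,i-1}$. Call the procedure of rank $r-1$
on the interval $J_i$ formed by the last $\ell_{r-1}$ members of $H_{i-1}$. If it returns, at stage
$s_i$, divide $H_{i-1}\setminus J_i$ into $Q$ intervals of length $z_{r,i}$. Choose one of them, $H_i$,
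with $\mu\{Y:|\Phi^Y_{s_i}|\in H_i\}\leq1/Q$, and clear it.

After the last round $H_T$ has a single member $m$. Give $m$ the weight $x_r/R$. Let $L$ be the set of
lengths in $J$ which were weighted by calls of rank $0$. Then $L\subseteq(m,b)$ and $v|L|=x_r$. The
procedure ends with the following \emph{probe}.

For a string $Z$ of length $b$, let $S_Z$ be the set of $\tau$ of length $b$ such that
$\tau(n-1)\neq Z(n-1)$ for at most $|L|/4$ many $n\in L$. Chebyshev's inequality gives
$2^{-b}|S_Z|\leq4/|L|$. Since $\tau\in S_Z$ if and only if $Z\in S_\tau$, averaging over $Z$ shows that
we can choose $Z$ with
\[
\mu\Big(\bigcup_{\tau\in S_Z}A_{s_0}(\tau)\Big)\leq\frac4{|L|}.
\]
Enumerate this union into $G_e$. For $m\leq|\eta|\leq b$ let
\[
V_s(\eta)=\{Y\in A_s(\eta):|\Phi^Y_{s_0}|<a\text{ and $Y$ is valid at every }n\leq|\eta|\},
\qquad d_s(\eta)=2^{|\eta|}\mu(V_s(\eta)).
\]
At each stage $s\geq s_T$, return if $d_s(\nu)>x_r/8$ for every $\nu$ of length $m$. Otherwise enumerate
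$V_s(\tau)$ into $G_e$ for each $\tau\in S_Z$ with $d_s(\tau)\leq1$, and go to the next stage.

\subsubsection{Verification of the construction}
There are at most $T^{R-r}$ calls of rank $r$, and at most $T^R$ calls of positive rank. The weights
therefore add up to at most $T^Rx_0+\sum_{r=1}^RT^{R-r}x_r/R=2\varepsilon$. Clearing contributes at most
$T^{R+1}/Q=\varepsilon$ to the measure of $G_e$. During a probe no weights are added, so the sets
$V_s(\tau)$ increase with $s$, and the probe contributes at most $8/|L|\leq8v/x_0$. Hence
$\mu(G_e)\leq2\varepsilon$. These bounds hold whether or not the calls return.

Suppose that $K+f$ is a general bound, and run the constructions for a functional $\Phi$ which satisfies
\eqref{eq:unif} with $g=K+f$ and some $c$. By Lemma \ref{lem:kc} we can fix $e\geq12c$ such that
$G_e\cap P_c=\emptyset$ and $K(n)\leq-\log w(n)-e/3$ for each weighted $n$. As $f(n)\leq e/4$ for these
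$n$, it follows that
\begin{equation}\label{eq:alive}
\parbox{12.5cm}{every real is $\Phi^Y$ for some $Y\notin G_e$ which is always valid at all lengths.}
\end{equation}

\emph{Every probe returns.} Suppose that one does not. The limit $d$ of the functions $d_s$ is a
supermartingale on the lengths from $m$ to $b$, and $d(\nu)\leq x_r/8$ for some $\nu$ of length $m$. If
$|\eta|\in L$, then \eqref{eq:cyl} shows that $\bigcup_sV_s(\eta)$ is a union of cylinders of measure at
least $v2^{-|\eta|}$, so $d(\eta)$ is a multiple of $v$. By Lemma \ref{lem:descent} there is
$\tau\supseteq\nu$ of length $b$ with $d(\tau)\leq1$, such that $\tau(n-1)\neq Z(n-1)$ for at most
$x_r/(4v)=|L|/4$ many $n\in L$. Thus $\tau\in S_Z$. Take $Y$ as in \eqref{eq:alive} with
$\tau\subseteq\Phi^Y$. If $|\Phi^Y_{s_0}|<a$, then $Y$ belongs to some $V_s(\tau)$. Otherwise
$|\Phi^Y_{s_0}|\geq b$, since $J$ was clear, and so $Y\in A_{s_0}(\tau)$. In both cases $Y\in G_e$, a
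contradiction.

Hence every call returns. We prove by induction on $r$ that a call of rank $r$ on $[a,b)$, made at stage
$s_0$ and returning at stage $s$, satisfies
\begin{equation}\label{eq:gain}
\Delta(\nu;s_0,s)\geq\frac{r\,x_r}{16}\qquad\text{for every $\nu$ of length $a$.}
\end{equation}
This is trivial for $r=0$. For $r\geq1$ it suffices, by \eqref{eq:down}, to prove the inequality for each
$\nu$ of length $m$. Both $m$ and $\min J_i$ belong to $H_{i-1}$, which is clear at stage $s_{i-1}$. So the
induction hypothesis and \eqref{eq:down} give
\[
\Delta_i:=\Delta(\nu;s_{i-1},s_i)\geq\frac{(r-1)\,x_r}{16\,T}\qquad(1\leq i\leq T).
\]
If $\Delta_i\geq x_r/R$ for at least $R^2$ rounds, then $\Delta(\nu;s_0,s)\geq Rx_r$ and we are done.
Otherwise at least $T-R^2$ rounds have $\Delta_i<x_r/R=w(m)$. An oracle $Y$ which reaches $\nu$ in such a
round brings the whole cylinder $[Y\restr_{\varphi^Y(m)}]$ with it. This cylinder has measure less than
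$2^{-m}w(m)$, so $Y$ is invalid at $m$ once $m$ has its weight. These oracles are therefore outside
$V_s(\nu)$, whose members also reach $\nu$ after stage $s_0$. Adding the two contributions,
\[
\Delta(\nu;s_0,s)\geq\Big(1-\frac1R\Big)\frac{(r-1)\,x_r}{16}+\frac{x_r}8\geq\frac{r\,x_r}{16}.
\]
This proves \eqref{eq:gain}.

For the call of rank $R$ we get $\Delta(\nu;0,s)\geq R\varepsilon/16=2$ for both strings $\nu$ of length
$1$. This gives two disjoint sets of measure $1$, which is absurd. So $K+f$ is not a general bound, and
neither is $K$. The claim about weakly 2-generic reals follows from Theorem \ref{thm:main}(b), since
$K\leq_T\emptyset'$.

\subsection{Proof of Corollary \ref{cor:least}}
Let $g$ be a general bound. By Theorem \ref{thm:K}, $g-K$ is unbounded above. So we can choose
$0=n_0<n_1<\cdots$ with $g(n_i)\geq k_i+2i$ for $i\geq1$, where $k_i=\sum_{j=1}^iK(n_j)$.

Call a string \emph{$i$-complete} if it has the form $\pi_1y_1\cdots\pi_iy_i$, where the $\pi_j$ are
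programs for the universal prefix-free machine with outputs $m_j$ such that $0=m_0<m_1<\dots<m_i$, and
$|y_j|=m_j-m_{j-1}$. For each $i\geq0$ these strings form a prefix-free set, uniformly c.e.\ in $i$. Let
$I(x)=|x|+i$ if $x$ is $i$-complete. Let $I(x)=2|x|$ if, for some $i$, the string $x$ lies strictly between
an $i$-complete string and an $(i+1)$-complete string. Since parsing is unique, these cases are mutually
exclusive. Thus $I$ is partial computable, and $\sum_x2^{-I(x)}\leq4$.

Given $X$, form $X^*$ by inserting, for each $i\geq1$, a shortest program for $n_i$ after the first
$n_{i-1}$ bits of $X$. By Theorem \ref{thm:bl}, some random oracle computes $X^*$, with use at most
$n_i+k_i+i$ for its $i$-complete prefix. Removing the programs as they are parsed, we obtain
$X\restr_{n_i}$ with the same use. Hence the function given by $h(0)=0$ and
\[
h(n)=n_i-n+k_i+i\qquad(n_{i-1}<n\leq n_i)
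\]
is a general bound, and $g(n_i)-h(n_i)\geq i$.

\subsection{Proof of Theorem \ref{thm:dim}}
Fix $\Phi$ and a rational $\theta>0$, and recall the sets $U_\Phi(\nu)$ from \eqref{eq:U}. Let $D$ be the
set of strings $\nu$ with $|\nu|>1/\theta$ such that, for $m=|\nu|+g(|\nu|)$, every $Y\in U_\Phi(\nu)$ has
$K(Y\restr_m)<\theta m$. This set is computable from $g\oplus\emptyset'$. It suffices to show that it is
dense, for then $X$ meets it for all $\Phi$ and $\theta$.

The function $d(\nu)=2^{|\nu|}\mu(U_\Phi(\nu))$ is a supermartingale, and $d(\nu)$ is a multiple of
$2^{-g(|\nu|)}$. Given $\sigma$, Lemma \ref{lem:descent} with $Z=0^\omega$ provides a real $W\supset\sigma$
such that $d(W\restr_n)\leq d(\sigma)$ for $n\geq|\sigma|$ and $\sum_{n\geq1}W(n-1)2^{-g(n)}<\infty$.
Choose $\delta=2^{-j}\leq1/4$ so small that the binary entropy of $2\delta$ is less than $\theta/2$. Let
$o_k$ be the number of $n\in(\delta2^k,2^k]$ with $W(n-1)=1$. Each $n$ lies in at most $j$ of these
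intervals and $g$ is nondecreasing, so
\[
\sum_ko_k\,2^{-g(2^k)}<\infty,\qquad\text{whereas}\qquad\sum_k2^{k-g(2^k)}=\infty
\]
by Cauchy condensation. In the second series, the terms with $o_k>\delta2^k$ or $g(2^k)>2k$ have a finite
sum. Hence there are infinitely many $n=2^k$ such that $g(n)\leq2k$ and $W\restr_n$ has at most $2\delta n$
ones.

For such $n$ the string $W\restr_n$ has a description of length $\theta n/2+O(k)$. The restriction of $g$ to
$[0,n]$ is nondecreasing and bounded by $2k$, so it has a description of length $O(k^2)$. From these data we
can enumerate the strings of length $n+g(n)$ whose cylinders make up $U_\Phi(W\restr_n)$. There are at most
$d(\sigma)2^{2k}$ of them, so each has complexity at most $\theta n/2+O(k^2)$. Thus $W\restr_n\in D$ when $k$
is large.

\subsection{Proof of Proposition \ref{prop:sharp}}
{\bf Clause (a).}
We follow Levin's rounding argument \cite{BS}, with a granularity which becomes finer over time. We use
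markers $i\geq1$, with positions $n_i[s]$ for $s\geq i$. At stage $s\geq1$ we place marker $s$, and we move
each marker $i<s$ whose position has been found to have complexity less than $2i$. Each new position is
larger than $2s$ and than all earlier positions. Only finitely many numbers have complexity less than $2i$,
so marker $i$ reaches a final position $n_i$, and $K(n_i)\geq2i$. For $n\leq s$ let
\[
u_s(n)=\min\big(\{2n\}\cup\{n_i[s]+i: i\leq s,\ n_i[s]\geq n\}\big).
\]
This is at least $n$ and is nondecreasing in both $n$ and $s$. Let $u(n)=\lim_su_s(n)$ and $g(n)=u(n)-n$.
Then $g(n_i)-K(n_i)\leq-i$, and it remains to show that $g$ is a general bound. The function
\[
F_s(n)=2^{1-n}+\sum_{i\leq s,\ n_i[s]\geq n}2^{-i}\big(2-2^{\,n-n_i[s]}\big)
\]
is at most $4$, is nondecreasing in $s$, and for $n\leq s$ satisfies
\[
F_s(n)-F_s(n+1)=2^{-n}+\sum_{i\leq s,\ n_i[s]\geq n}2^{\,n-n_i[s]-i}\geq2^{n-u_s(n)}.
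\]
Let $N$ be a multiplicatively optimal c.e.\ supermartingale with $N(\lambda)\leq1$, approximated from below
by uniformly computable rational supermartingales $N_s$. For $|\nu|=n\leq s$, let $d_s(\nu)$ be
$N_s(\nu)+F_s(n)$ rounded down to a multiple of $2^{n-u_s(n)}$. Then $d_s(\nu)$ is nondecreasing in $s$ and
$d_s(\nu)\geq N_s(\nu)+F_s(n+1)$. So $d_s$ is a supermartingale on the lengths up to $s$, with
$d_s(\lambda)\leq5$.

By recursion on $s$, and then on $n=|\nu|\leq s$, choose sets $V_s(\nu)\supseteq V_{s-1}(\nu)$ of measure
$2^{-n-3}d_s(\nu)$, generated by strings of length $u_s(n)+3$, such that $V_s(\nu0)$ and $V_s(\nu1)$ are
disjoint subsets of $V_s(\nu)$. Sets not yet defined count as empty. The choice is possible by the
supermartingale inequality, because $V_s(\nu)$, $V_{s-1}(\nu0)$ and $V_{s-1}(\nu1)$ are all generated by
strings of length $u_s(n+1)+3$. The sets $V(\nu)=\bigcup_sV_s(\nu)$ are clopen. Any
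$Y\in\bigcap_nV(X\restr_n)$ computes $X$ with redundancy $g+3$, by searching at each length $n$ for $s$ and
$\nu$ with $Y\in V_s(\nu)$.

Let $\mathbf t$ be a universal integral test, that is, a nonnegative lower semicomputable integrable function
which is finite exactly on the random reals. The function $\nu\mapsto2^{|\nu|}\int_{V(\nu)}\mathbf t\,d\mu$
is a c.e.\ supermartingale, so it is at most $CN(\nu)$ for some constant $C$. Since
$\mu(V(\nu))\geq2^{-|\nu|-3}N(\nu)>0$, each $V(\nu)$ meets the closed set $\{Y:\mathbf t(Y)\leq8C\}$. By
compactness, $\bigcap_nV(X\restr_n)$ contains a random real for every $X$.

{\bf Clause (b).}
If $X$ is random, take $g=0$. Otherwise $X$ has infinitely many prefixes in a c.e.\ set $S$ with
$\sum_{\sigma\in S}2^{-|\sigma|}<\infty$. We may take $S$ to be computable, by replacing a string $\sigma$
enumerated at stage $s$ with its extensions of length $\max\{s,|\sigma|\}$. Let
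$\gamma(m)=\lceil2\log(m+2)\rceil$. Put $I(\tau)=|\tau|+\gamma(m)$ for the least $m\leq|\tau|$ such that
either $m=|\tau|$, or $\tau\restr_m\in S$ and $|\tau|\leq(m+2)^2$. Then
\[
\sum_\tau2^{-I(\tau)}\leq\sum_m2^{-\gamma(m)}+2\sum_{\sigma\in S}2^{-|\sigma|}<\infty.
\]
By Theorem \ref{thm:bl}, $X\in\RR(g)$ for the nondecreasing function $g(n)=\max_{j\leq n}(I(X\restr_j)-j)$.
Whenever $X\restr_m\in S$ we have $g(n)\leq\gamma(m)$ for all $n\leq(m+2)^2$, so the terms $2^{-g(n)}$ with
$m<n\leq(m+2)^2$ add up to at least $1/4$. This happens for infinitely many $m$, so the series diverges.

\section{Conclusions}
The convergence condition of \cite{BLT} is necessary for every redundancy function in the \KG theorem, and it
is a consequence of the pointwise bound $g\geq K^{\emptyset'}-O(1)$. For computable nondecreasing functions
convergence is also sufficient \cite{BL18}. We have seen that sufficiency fails for nondecreasing functions
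in general, and also for functions which are computably approximable from above.

We have not given a complete description of the general bounds. Corollary \ref{cor:least} shows that such a
description cannot consist of comparison with one optimal function. A concrete case which our arguments leave
open is the function $n\mapsto\max_{m\leq n}K(m)$, which has a convergent series and is both nondecreasing and
computably approximable from above.

\end{document}
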